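\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\II}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathsf G}
\newcommand{\Sm}{\mathsf S}
\newcommand{\R}{\mathbb R}
\newcommand{\he}{\hat\eta}
\allowdisplaybreaks[2]
\title[Gray soliton dynamics from a single virial]{Effective dynamics of gray solitons from a single virial estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

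\begin{document}
\begin{abstract}
Holmer and Malik proved that a gray soliton of the one-dimensional Gross--Pitaevskii equation, placed in a momentum field $W(hx)$, follows a Hamiltonian system for its center and depth up to times $\kappa h^{-1}\log(1/h)$. We give a short, self-contained proof of their theorem. An explicit map of order zero carries the linearization at the soliton to the linearization at the constant background. It preserves the quadratic action, and it changes the momentum density by a derivative and a localized term. Both the coercivity of the action and the local virial estimate then come from constant-coefficient sums of squares. The proof uses one virial functional and needs no spectral analysis or frequency regularization.
\end{abstract}
\maketitle

\section{Introduction}
The defocusing Gross--Pitaevskii equation on the line,
\begin{equation}\label{intro:gp}
 iu_t=-u_{xx}-2(1-|u|^2)u,
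\end{equation}
has the traveling waves $q_\beta(x-a_0-2t\sin\beta)$, where
\[
 q_\beta(y)=\cos\beta\,\tanh(y\cos\beta)+i\sin\beta .
\]
For $0<\beta<\pi/2$ these have no zeros and are called gray solitons. Holmer and Malik \cite{HM1} determined how such a wave moves through a slowly varying field coupled to the momentum density. The hard part of their theorem is a time-integrated bound for the radiation near the core. They obtain it from two coupled virial estimates, whose spatial inequalities are proved in a second paper \cite{HM2}. Here we prove the whole theorem from one virial estimate, whose sign is visible after a change of variables.

\subsection{Hydrodynamic variables and the momentum field}
For $u=|u|e^{i\phi}$ put $\eta=1-|u|^2$, $\nu=-\phi_x$ and $U=(\eta,\nu)^T$. The phase space is the open subset $\OO=\{\sup\eta<1\}$ of $\X=H^1(\R)\times L^2(\R)$. In these variables the soliton is
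\[
 Q_\beta=(\he,\hat\nu)^T,\qquad \he(y)=\cos^2\beta\,\sech^2(y\cos\beta),\qquad
 \hat\nu=\frac{\he\sin\beta}{1-\he}.
\]
The energy and momentum are
\[
 H_0(U)=\int\Big\{\frac{\eta_x^2}{8(1-\eta)}+\frac12(1-\eta)\nu^2+\frac12\eta^2\Big\}\,dx,
 \qquad \PP(U)=\frac12\int\eta\nu\,dx .
\]
Let $\sigma$ exchange the two components of a vector, and let $J=-2\sigma\partial_x$. Given a real Schwartz function $W$ and $0<h\le1$, the forced equation is
\begin{equation}\label{intro:forced}
 U_t=JH_0'(U)-\partial_x(VU),\qquad V(x)=W(hx).
\end{equation}
For $V=0$ this is \eqref{intro:gp}. An \emph{energy solution} is a distributional solution that is continuous in time with values in $\OO$.

\subsection{The reduced system}
Since $\he\hat\nu=\hat\nu-\he\sin\beta$, $\int\hat\nu=\pi-2\beta$ and $\int\he=2\cos\beta$, the soliton has momentum
\[
 P(\beta)=\PP(Q_\beta)=\tfrac\pi2-\beta-\sin\beta\cos\beta,\qquad P'(\beta)=-2\cos^2\beta .
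\]
The reduced equations for the scaled center $A$ and the angle $B$, in the slow time $s=ht$, are
\begin{equation}\label{ode}
 A'=2\sin B+W(A),\qquad B'=\frac{W'(A)P(B)}{2\cos^2B}.
\end{equation}

\subsection{The comparison theorem}
A \emph{fitted decomposition} of $U$ is a representation
\begin{equation}\label{intro:fit}
 U(a+y)=Q_\beta(y)+r(y),\qquad r=(\theta,\xi)^T,\qquad
 \langle r,Q_\beta'\rangle=\langle r,\sigma Q_\beta\rangle=0 .
\end{equation}
Brackets denote the real $L^2$ pairing, and primes on functions of $y$ denote $\partial_y$. The local energy of the remainder is
\[
 D_R=\int\sech^2(y/R)\,(\theta'^2+\theta^2+\xi^2)\,dy .
\]

\begin{theorem}[Effective dynamics, {\cite[Theorem~1.1]{HM1}}]\label{thm:main}
Let $W$ be a real Schwartz function, and let $K,I\subset(0,\pi/2)$ be compact intervals with $K\subset\operatorname{int}I$. Let $C_0>0$, $0<\epsilon<1/2$ and $R>1/\min_{\beta\in I}\cos\beta$. There are $C,\kappa,h_0>0$, depending only on these data, with the following property.

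Let $0<h<h_0$, and let $U_0\in\OO$ have a fitted decomposition with arbitrary center $a(0)$, with $\beta(0)\in\operatorname{int}K$, and with $\|r(0)\|_\X\le C_0\sqrt h$. Let $(A,B)$ be the solution of \eqref{ode} starting at $(ha(0),\beta(0))$. Denote by $S_K\in(0,\infty]$ the first time at which $B\notin\operatorname{int}K$, and put
\[
 T_h=h^{-1}\min\{S_K,\kappa\log(1/h)\}.
\]
Then \eqref{intro:forced} has a unique energy solution on $[0,T_h]$ with datum $U_0$. It has a fitted decomposition with $C^1$ parameters and $\beta(t)\in I$. For all $T\le T_h$,
\begin{align}
 \sup_{0\le t\le T}\|r(t)\|_\X^2+\int_0^TD_R(t)\,dt&\le C\big(\|r(0)\|_\X^2+h^2T\big)e^{ChT},\label{intro:spacetime}\\
 |ha(T)-A(hT)|+|\beta(T)-B(hT)|&\le C\big(\|r(0)\|_\X^2+h^2T\big)e^{ChT}.\label{intro:trajectory}
\end{align}
In particular, the left side of \eqref{intro:trajectory} is at most $Che^{ChT}$, and at most $Ch^2Te^{ChT}$ for exact soliton data. Moreover $\|r\|_\X\le Ch^{1/2-\epsilon}$ on $[0,T_h]$, and $\|r\|_\X=O(\sqrt h)$ on each fixed slow interval within this range.
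\end{theorem}

The results of \cite{HM1} on acoustic radiation take this theorem as input, and we do not revisit them.

\subsection{One virial in place of two}
At the constant background, seen from a frame of subsonic speed, the linearized flow increases the weighted momentum $\int R\tanh(y/R)\,w_1w_2$ at a rate comparable to the local energy of $w$. We construct a linear map $r\mapsto w$ that intertwines the linearization at the soliton with this flow and annihilates the translation mode. The map has two further properties.

First, it neither gains nor loses derivatives. The local energies of $r$ and $w$ are comparable, so the virial of $w$ alone controls $D_R$.

Second, it satisfies a pointwise identity
\[
 w_1w_2=\theta\xi+(\text{a derivative})+(\text{an exponentially localized term}).
\]
Hence the virial of $w$ equals the ordinary virial of $r$ plus a localized form of lower order. We compute the linear part of its time derivative in the variable $w$, where it is positive. We estimate everything else in the variable $r$, where the nonlinearity has the structure of a conservation law. The nonlinear equation for $w$ is never needed.

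\subsection{Relation to earlier work}
The theorem is due to Holmer and Malik \cite{HM1}. The outer frame of our proof is also theirs: the gauge used for local existence, the modulated action and its exact expansion, the subtraction of a virial from the action, and the Gronwall comparison of the parameters. That frame goes back to Holmer's work on KdV \cite{Hol11}, which uses the local virial method of Martel and Merle \cite{MM05}. The fitted coordinates and the coercivity of the action for gray solitons appear in work of B\'ethuel, Gravejat and Smets \cite{BGS14,BGS15}.

The difference lies in the linear theory. The argument of \cite{HM1,HM2} couples a virial for $r$ with a virial for a cut-off and regularized Hessian transform of $r$, in the manner of \cite{KMM22}. It involves two radii, a regularization parameter, commutator estimates, and an elliptic recovery of the density. The dual form is shown to be coercive by a half-line argument and a polynomial certificate, and the Hessian is handled by Sturm theory. Section~\ref{sec:conj} and Proposition~\ref{prop:vir} below replace all of these steps.

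The closest antecedent of our transformation is the work of Kowalczyk and Martel \cite{KM25}. They factorize the linearization at a dark soliton, obtain a transformed problem with trivial spectral properties, and use it to reprove the Liouville theorems behind asymptotic stability. Our map is of the same Darboux type, and the idea of removing the potential is not new here. Conjugation of a soliton linearization to the linearization at the trivial state is also the method of Mizumachi and Pego \cite{MP08} and of Benes, Hoffman and Wayne \cite{BHW12} for the Toda lattice. What we add is an order-zero form of the map in hydrodynamic variables, the momentum identity, and their use in a single virial at energy regularity. No result of the papers just cited is used in the proofs.

Section~\ref{sec:flow} solves the forced equation locally, and Section~\ref{sec:mod} derives the parameter equations. The transformation is constructed in Section~\ref{sec:conj} and applied to the action and the virial in Section~\ref{sec:two}. Section~\ref{sec:closure} completes the proof.

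\subsection{Disclosure on use of AI}
This paper was written by an AI system, Claude. No step relies on computer algebra or numerical computation.

\section{The forced flow}\label{sec:flow}
We call a solution \emph{smooth} if it is $C^1$ in time with values in $H^k\times H^k$ for every $k$.

\begin{proposition}[Local energy flow]\label{prop:flow}
For $U_0\in\OO$, equation \eqref{intro:forced} has a unique energy solution on an interval $[0,T]$. The time $T>0$ depends only on $V$, an upper bound for $\|U_0\|_\X$, and a positive lower bound for $1-\eta_0$. The solution is a limit of smooth solutions in $C([0,T];\X)$.
\end{proposition}

\begin{proof}
With $\rho=\sqrt{1-\eta}$, the equation reads
\[
 \eta_t=-(2\rho^2\nu+V\eta)_x,\qquad \nu_t=-\Gamma_x,\qquad
 \Gamma=\rho_{xx}/\rho-\nu^2+2\eta+V\nu .
\]
Let $\vartheta_0$ be a primitive of $V/2-\nu_0$, and let $\Theta$ be its convolution with a fixed mollifier. Then $\vartheta_0-\Theta\in H^1$ and $\Theta_x\in H^k$ for all $k$, with norms controlled by $\|V/2-\nu_0\|_2$. Put $\mathcal E=C_tH^1\cap C^1_tH^{-1}$. The product and chain rules hold in $\mathcal E$, by mollification in time and the bound $H^1\cdot H^{-1}\subset H^{-1}$.

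\emph{Reduction to a semilinear equation.}
For an energy solution, $\Gamma\in C_tH^{-1}$. The function $\vartheta=\vartheta_0+\int_0^t\Gamma$ satisfies $\vartheta_x=V/2-\nu$, so $\eta$ and $\vartheta-\Theta$ lie in $\mathcal E$. They solve
\[
 \eta_t=(2\rho^2\vartheta_x-V)_x,\qquad
 \vartheta_t=\rho_{xx}/\rho-\vartheta_x^2+2\eta+V^2/4 .
\]
For $\Psi=\rho e^{i\vartheta}\in e^{i\Theta}+\mathcal E$, this is the polar form of
\begin{equation}\label{eq:gauge}
 i\Psi_t+\Psi_{xx}=2(|\Psi|^2-1)\Psi-\tfrac14V^2\Psi+\frac{iV_x}{2\bar\Psi}.
\end{equation}
Conversely, a nonvanishing solution of \eqref{eq:gauge} in this class gives the energy solution $U=(1-|\Psi|^2,\,V/2-\operatorname{Im}(\Psi_x/\Psi))^T$.

\emph{Solution of the semilinear equation.}
Replace $1/\bar\Psi$ by a smooth function that agrees with it for $|\Psi|\ge\frac14\inf\rho_0$. Then $v=\Psi-e^{i\Theta}$ solves $iv_t+v_{xx}=F(v)$, where $F$ is Lipschitz on bounded subsets of $H^1$. The Moser estimates give $\|F(v)\|_{H^k}\le C_k(1+\|v\|_{H^k})$ on such sets. The contraction principle in $C_tH^1$ yields local existence, uniqueness and Lipschitz dependence on $v(0)$, and Gronwall's inequality yields persistence of $H^k$ regularity. Interpolating the bounds for $v$ in $H^1$ and $v_t$ in $H^{-1}$ gives $\|v(t)-v(0)\|_\infty\le Ct^{1/4}$. The truncation is therefore inactive for a time with the stated dependence. Approximating $v(0)$ in $H^1$ by Schwartz functions produces the smooth solutions.
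\end{proof}

\section{Modulation and the nonlinear remainder}\label{sec:mod}
For $\beta\in I$ write
\[
 \mu=\sin\beta,\qquad d=\cos\beta,\qquad \tau(y)=d\tanh(dy),\qquad \zeta=1-\he,\qquad Q=Q_\beta .
\]
All the algebra below rests on the relations
\begin{equation}\label{eq:rules}
 \tau'=\he,\qquad \he'=-2\tau\he,\qquad \zeta=\tau^2+\mu^2,\qquad \hat\nu=\mu\he/\zeta .
\end{equation}
Put $\chi=\sech(y/R)$ and $m=R\tanh(y/R)$, so that $m'=\chi^2$. For $\omega\in\{1,\chi,1/\chi\}$ let
\[
 \|r\|_{\X,\omega}^2=\int\omega^2(r_1'^2+r_1^2+r_2^2)\,dy,\qquad D=D_R=\|r\|_{\X,\chi}^2\le\|r\|_\X^2 .
\]
Until the last proof of the paper, the positive constants $c,C$ depend only on $W,I,R$. The radius $\delta\le1$ will be decreased finitely many times in terms of the same data, and $c,C$ do not depend on it.

Call a function \emph{localized} if it and its first derivative are bounded by $C\chi^2$. Since $1/R<\min_I\cos\beta$, the profile $Q$ and its derivatives in $y$ and $\beta$ are localized, even after multiplication by $y$. The variation of the field about the center is
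\[
 b(y)=V(a+y)-V(a),\qquad |b|\le Ch|y|,\qquad |b'|\le Ch,\qquad |b''|\le Ch^2 .
\]
In particular $|\chi b|\le Ch$, and $h^{-1}(bQ)'$ is localized.

\subsection{Expansion of the action}
The soliton is a critical point of $Z=Z_\beta=H_0-2\mu\PP$. For $r=(\theta,\xi)^T$ put $g=\theta/\zeta$. Subtracting from $\eta'^2/(1-\eta)$ its first-order Taylor polynomial at the soliton leaves $\zeta^2g'^2/(\zeta-\theta)$. Using also $\hat\nu+\mu=\mu/\zeta$, we find $Z(Q+r)-Z(Q)=\int(\ell_2+\ell_3)$, where
\begin{equation}\label{eq:densities}
 \ell_2=\tfrac18\zeta g'^2+\tfrac12\zeta\xi^2-\mu g\xi+\tfrac12\theta^2,\qquad
 \ell_3=\frac{\zeta\theta g'^2}{8(\zeta-\theta)}-\tfrac12\theta\xi^2 .
\end{equation}
Thus $Z'(Q+r)=\LL r+\NN$, where $\NN$ is the gradient of $\int\ell_3$ and
\begin{equation}\label{eq:L}
 (\LL r)_1=\theta-\frac{(\zeta g')'}{4\zeta}-\frac\mu\zeta\,\xi,\qquad (\LL r)_2=\zeta\xi-\mu g .
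\end{equation}
Translation invariance gives $\LL Q'=0$. We take $\delta$ so small that $|\theta|\le\frac12\min_I\sin^2\beta$ whenever $\|r\|_\X\le\delta$.

\begin{lemma}[Remainder estimates]\label{lem:rem}
Let $\|r\|_\X\le\delta$. Then
\begin{alignat}{2}
 &|\langle\LL r,\phi\rangle|\le CD^{1/2},\qquad |\langle\NN,\phi\rangle|\le CD &\qquad&\text{for localized }\phi,\label{eq:rem1}\\
 &|\langle\NN,\phi\rangle|\le C\|r\|_\X D^{1/2}\|\phi\|_{\X,1/\chi}&&\text{for all }\phi .\label{eq:rem2}
\end{alignat}
If $r$ belongs to every $H^k$, then also
\begin{equation}\label{eq:rem3}
 |\langle\NN,(mr)'\rangle|\le C\|r\|_\X D,\qquad |\langle\LL r+\NN,(br)'\rangle|\le Ch\|r\|_\X^2 .
\end{equation}
\end{lemma}

\begin{proof}
Regard $\ell=\ell_2$ or $\ell_3$ as a function of $y$ and $\mathbf r=(\theta,\theta',\xi)$. The gradient of $\int\ell$ pairs with $\phi$ as $\int(\ell_\theta\phi_1+\ell_{\theta'}\phi_1'+\ell_\xi\phi_2)$. The density $\ell_2$ is a quadratic form in $\mathbf r$, and $\ell_3$ is $\theta$ times a quadratic form. In both cases the coefficients are smooth functions of $(\theta,\he,\he')$. In particular, for $\ell=\ell_3$,
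\[
 |\ell_\theta|\le C|\mathbf r|^2,\qquad |\ell_{\theta'}|+|\ell_\xi|\le C|\theta||\mathbf r| .
\]
Now \eqref{eq:rem1} and \eqref{eq:rem2} follow from Cauchy--Schwarz and the Sobolev bounds $\|\theta\|_\infty\le C\|r\|_\X$ and $\|\phi_1/\chi\|_\infty\le C\|\phi\|_{\X,1/\chi}$.

Next take $\phi=(\varphi r)'$ with $\varphi=m$ or $b$. The terms in which $\varphi$ is not differentiated add up to $\varphi(\frac{d}{dy}\ell-\ell_y)$, where $\ell_y$ is the derivative in the explicit variable $y$. After one integration by parts, the pairing equals
\[
 \int\Big\{\varphi'\big(\theta\ell_\theta+2\theta'\ell_{\theta'}+\xi\ell_\xi-\ell\big)+\varphi''\theta\ell_{\theta'}-\varphi\,\ell_y\Big\}\,dy .
\]
Every term of $\ell_y$ contains $\he'$ or $\he''$. For $\ell=\ell_j$ the integral is therefore at most
\[
 C\|\theta\|_\infty^{j-2}\int\big(|\varphi'|+|\varphi''|+\chi^2|\varphi|\big)|\mathbf r|^2\,dy .
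\]
The weight in parentheses is $O(\chi^2)$ for $\varphi=m$ and $O(h)$ for $\varphi=b$. This proves \eqref{eq:rem3}.
\end{proof}

\subsection{The parameter equations}
Let $\UU$ be the set of $U\in\X$ that have a fitted decomposition with $\beta\in\operatorname{int}I$ and $\|r\|_\X<\delta$. On $\UU$ the norm $\|U\|_\X$ is bounded and $1-\eta\ge\frac12\min_I\sin^2\beta$.

\begin{proposition}[Fitted parameters]\label{prop:mod}
For small $\delta$ the set $\UU$ is open, and the decomposition of $U\in\UU$ just described is unique and continuous in $U$. Along an energy solution in $\UU$, the parameters are $C^1$. With $\alpha=\dot a-2\mu-V(a)$, they satisfy
\begin{equation}\label{eq:params}
 |\alpha|\le C(h+D^{1/2}),\qquad
 \Big|\dot\beta-\frac{hW'(ha)P(\beta)}{2\cos^2\beta}\Big|\le C(h^2+D).
\end{equation}
In particular $|\dot\beta|\le C(h+D)$.
\end{proposition}

\begin{proof}
Moving the translation onto the profiles shows that the two pairings in \eqref{intro:fit} are smooth functions of $a$, $\beta$ and $U\in H^{-2}\times H^{-2}$. Since $Q$ is even and $\langle\partial_\beta Q,\sigma Q\rangle=2P'=-4d^2$, their Jacobian in $(a,\beta)$ is
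\[
 \operatorname{diag}(\|Q'\|_2^2,\,4d^2)+O(\|r\|_\X).
\]
The position and height of the peak of $\he(\cdot-a)$ determine $(a,\beta)$. Two decompositions of one $U$ therefore have parameters that are $o(1)$ apart as $\delta\to0$, and the form of the Jacobian forces them to coincide. The implicit function theorem gives openness and continuity. It also gives $C^1$ time dependence, because an energy solution is $C^1$ with values in $H^{-2}\times H^{-2}$.

Since $J\PP'(U)=-U_x$, the remainder solves
\begin{equation}\label{eq:r}
 r_t=J(\LL r+\NN)+\alpha(Q+r)'-\big(b(Q+r)\big)'-\dot\beta\,\partial_\beta Q .
\end{equation}
We differentiate the two constraints in time. Note that $\langle J\LL r,\sigma Q\rangle=2\langle r,\LL Q'\rangle=0$ and
\[
 -\langle(bQ)',\sigma Q\rangle=-\int b'\he\hat\nu=-2hW'(ha)P(\beta)+O(h^2).
\]
The term $(br)'$ contributes $O(hD^{1/2})$ to each equation. With \eqref{eq:rem1} and parity, we obtain
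\begin{align*}
 \big(\|Q'\|_2^2+O(D^{1/2})\big)\alpha+O(D^{1/2})\dot\beta&=O(h+D^{1/2}),\\
 O(D^{1/2})\alpha+\big(4d^2+O(D^{1/2})\big)\dot\beta&=2hW'(ha)P(\beta)+O(h^2+D).
\end{align*}
For small $\delta$ this system gives $|\alpha|+|\dot\beta|\le C(h+D^{1/2})$. Inserting that bound in the second line proves \eqref{eq:params}.
\end{proof}

\section{Conjugation to the constant background}\label{sec:conj}
In this section $\beta\in I$ is fixed. The Hessian of $Z$ at $U=0$ is
\[
 \LL_0w=\big(-\tfrac14w_1''+w_1-\mu w_2,\ w_2-\mu w_1\big)^T .
\]
We express both $r$ and $w$ through a pair $\psi=(p,n)\in H^1\times H^1$. Define
\begin{equation}\label{eq:rot}
 \theta=\tau p-\mu n,\qquad f=\frac{\mu p+\tau n}{\zeta}.
\end{equation}
At each point, the map $(p,n)\mapsto(\theta,f)$ has determinant one. With $g=\theta/\zeta$ as before, its inverse is
\begin{equation}\label{eq:inv}
 p=\tau g+\mu f,\qquad n=\tau f-\mu g .
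\end{equation}
Now set
\begin{equation}\label{eq:maps}
 r=\Sm\psi=\begin{bmatrix}\theta\\ n-\frac12f'\end{bmatrix},\qquad
 w=\Sm_0\psi=\begin{bmatrix}n\\ \theta+\frac12p'\end{bmatrix},
\end{equation}
and write $\xi=r_2$. The translation mode corresponds to $\psi_*=(-2\he,0)$. Indeed, \eqref{eq:rules} gives
\begin{equation}\label{eq:mode}
 \Sm\psi_*=Q',\qquad \Sm_0\psi_*=0 .
\end{equation}

\subsection{Three identities}
\begin{proposition}[Flow, action and momentum]\label{prop:id}
Let $r=\Sm\psi$ and $w=\Sm_0\psi$. If $\psi$ belongs to every $H^k$, there is $\tilde\psi$ in the same class with
\begin{equation}\label{eq:intertwine}
 \Sm\tilde\psi=J\LL r,\qquad \Sm_0\tilde\psi=J\LL_0w .
\end{equation}
For every $\psi\in H^1\times H^1$,
\begin{align}
 \langle\LL r,r\rangle&=\langle\LL_0w,w\rangle=\int\big\{\tfrac14w_1'^2+d^2w_1^2+(w_2-\mu w_1)^2\big\}\,dy,\label{eq:isometry}\\
 w_1w_2&=\theta\xi+\tfrac14(np+\theta f)'-\tfrac14\he\,(\mu f^2+2\tau fg+\mu g^2).\label{eq:momentum}
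\end{align}
\end{proposition}

\begin{proof}
\emph{The flow.}
Define $\tilde\psi=(\tilde p,\tilde n)$ by
\[
 \tilde p=n''-2(\tau n)',\qquad \tilde n=-2(\LL_0w)_2'=-2w_2'+2\mu n',
\]
and obtain $\tilde\theta,\tilde f$ from it by \eqref{eq:rot}. We claim that
\begin{equation}\label{eq:three}
 (\LL r)_2=(\LL_0w)_1+\tfrac14\tilde p,\qquad
 \tilde\theta=-2(\LL r)_2',\qquad
 (\LL r)_1=(\LL_0w)_2+\tfrac14\tilde f .
\end{equation}
Together with \eqref{eq:maps} and the definition of $\tilde n$, these give \eqref{eq:intertwine} at once.

Differentiating $\zeta f=\mu p+\tau n$ and using $\tau f=n+\mu g$, we get $\zeta f'=\mu p'+(\tau n)'-2\he(n+\mu g)$. Hence
\[
 (\LL r)_2=\zeta n-\tfrac12\zeta f'-\mu g=n-\mu w_2-\tfrac12(\tau n)',
\]
which is the first identity in \eqref{eq:three}. By this formula and \eqref{eq:rules}, both sides of the second identity equal
\[
 \tau n''-2\zeta n'-2\tau\he n+2\mu w_2' .
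\]
For the third, use $\zeta g'=\theta'-2\tau\he g$ and $\mu f=p-\tau g$ to write
\[
 \zeta g'-2\mu f=\theta'+2\tau\theta-2p=2\tau w_2+(\he-2)p-\mu n' .
\]
Since $2w_2=2\tau p-2\mu n+p'$, the derivative of this expression is $2\tau w_2'-2\zeta p'-2\mu\he n-\mu n''$. Therefore \eqref{eq:L} gives
\begin{align*}
 4\zeta\big[(\LL r)_1-(\LL_0w)_2\big]&=-(\zeta g'-2\mu f)'-2\zeta p'-4\mu\he n\\
 &=\mu n''-2\tau w_2'-2\mu\he n=\mu\tilde p+\tau\tilde n=\zeta\tilde f .
\end{align*}

\emph{The action.}
By density we may take $\psi$ as above. From \eqref{eq:maps}, \eqref{eq:three} and an integration by parts,
\begin{align*}
 \int\big\{(\LL r)_1\theta-(\LL_0w)_2w_2\big\}&=\int\big\{\tfrac14\tilde f\theta-\tfrac12(\LL_0w)_2p'\big\}=\tfrac14\int(\theta\tilde f-p\tilde n),\\
 \int\big\{(\LL r)_2\xi-(\LL_0w)_1w_1\big\}&=\int\big\{\tfrac14\tilde pn-\tfrac12(\LL r)_2f'\big\}=\tfrac14\int(n\tilde p-f\tilde\theta).
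\end{align*}
The sum vanishes, because \eqref{eq:rot} has determinant one and so $\theta\tilde f-f\tilde\theta=p\tilde n-n\tilde p$.

\emph{The momentum.}
By \eqref{eq:maps},
\[
 w_1w_2-\theta\xi=\tfrac12(np'+\theta f')=\tfrac14(np+\theta f)'+\tfrac14(np'-pn'+\theta f'-f\theta').
\]
Differentiating \eqref{eq:inv} gives $np'-pn'=\zeta fg'-\theta f'-\mu\he(f^2+g^2)$, while $f\theta'=\zeta fg'+2\tau\he fg$. This proves \eqref{eq:momentum}.
\end{proof}

\subsection{Inversion in weighted norms}
Put $\A=\frac12\partial_y+\tau$. In terms of this operator, the second components in \eqref{eq:maps} read
\begin{equation}\label{eq:odes}
 \A^*f=\xi+\mu g,\qquad \A p=w_2+\mu w_1 .
\end{equation}
The kernel of $\A$ is spanned by $\he$. The solutions of $\A^*f=0$ are the multiples of $1/\he$, so $\A^*$ is injective on $L^2$. A right inverse of $\A$ is
\[
 \G\phi(y)=2\int_0^y\frac{\he(y)}{\he(z)}\,\phi(z)\,dz,\qquad\text{with}\qquad
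 \G^*\phi(z)=\frac2{\he(z)}\int_z^{\pm\infty}\he\phi\,dy\quad(\pm z>0).
\]
If $\langle\phi,\he\rangle=0$, the two formulas for $\G^*\phi$ agree on the whole line, and $\A^*\G^*\phi=\phi$.

For $z$ between $0$ and $y$ we have $\he(y)/\he(z)\le4e^{-2d|y-z|}$. Each of our three weights satisfies $\omega(y)/\omega(z)\le e^{|y-z|/R}$. Since $1/R<d$, Young's convolution inequality gives
\begin{equation}\label{eq:G}
 \|\omega\G\phi\|_2+\|\omega\G^*\phi\|_2\le C\|\omega\phi\|_2,\qquad \omega\in\{1,\chi,1/\chi\}.
\end{equation}
The first two $\beta$ derivatives of $\log(\he(y)/\he(z))$ are $O(1+|y-z|)$. Hence $\G$ is also a $C^1$ function of $\beta$ in the operator norm of $L^2$.

\begin{proposition}[Comparison of norms]\label{prop:norm}
The map $\Sm$ is a bijection from $H^1\times H^1$ onto $\{r\in\X:\langle r,\sigma Q\rangle=0\}$. Its inverse is given by \eqref{eq:inv} with
\begin{equation}\label{eq:f}
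 f=\G^*(\xi+\mu g).
\end{equation}
If $r=\Sm\psi$ belongs to every $H^k$, so does $\psi$. For $\omega\in\{1,\chi\}$,
\begin{equation}\label{eq:upper}
 \|\omega\psi\|_2+\|\omega\psi'\|_2\le C\|r\|_{\X,\omega}.
\end{equation}
If in addition $\langle r,Q'\rangle=0$, then $w=\Sm_0\psi$ satisfies
\begin{equation}\label{eq:lower}
 \|r\|_{\X,\omega}\le C\|w\|_{\X,\omega}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:rules}, $\langle r,\sigma Q\rangle=\langle\xi+\mu g,\he\rangle$. The momentum constraint is thus exactly the condition under which the first equation in \eqref{eq:odes} has a solution $f\in H^1$, and that solution is \eqref{eq:f}. The bound \eqref{eq:G} controls $\omega f$. The equation then controls $\omega f'$ and gives higher regularity. This proves everything up to \eqref{eq:upper}.

The second equation in \eqref{eq:odes} gives $\psi=\psi_0+\lambda\psi_*$, with $\lambda\in\R$ and $\psi_0=(\G(w_2+\mu w_1),\,w_1)$. By \eqref{eq:G} and the identity $(\G\phi)'=2\phi-2\tau\G\phi$, we have $\|\Sm\psi_0\|_{\X,\omega}\le C\|w\|_{\X,\omega}$. By \eqref{eq:mode}, $r=\Sm\psi_0+\lambda Q'$. Pairing with $Q'$ yields $|\lambda|\le C\|\Sm\psi_0\|_{\X,\chi}$, and \eqref{eq:lower} follows.
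\end{proof}

\section{The action and the virial in the momentum field}\label{sec:two}
In this section $U$ takes values in $\UU$, and time derivatives are taken along smooth solutions. We write $\psi=\Sm^{-1}r$ and $w=\Sm_0\psi$, using the current value of $\beta$.

\subsection{The action}
Let $Y=Z_\beta(Q_\beta+r)-Z_\beta(Q_\beta)$.

\begin{proposition}[Action estimate]\label{prop:action}
For small $\delta$,
\[
 c\|r\|_\X^2\le Y\le C\|r\|_\X^2,\qquad
 |\dot Y|\le C\big(hD^{1/2}+h\|r\|_\X^2+\delta^2D\big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:densities}, $Y=\frac12\langle\LL r,r\rangle+O(\|r\|_\X^3)$. By \eqref{eq:isometry} and \eqref{eq:lower}, $\langle\LL r,r\rangle\ge c\|r\|_\X^2$. This gives the first assertion.

The vector $Z'(Q+r)=\LL r+\NN$ is orthogonal to $J(\LL r+\NN)$ by skew-symmetry, and to $(Q+r)'$ by translation invariance. The momentum constraint gives $\PP(Q+r)-\PP(Q)=\frac12\int\theta\xi$. Since $Z'(Q)=0$, equation \eqref{eq:r} yields
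\[
 \dot Y=-\langle\LL r+\NN,(bQ)'\rangle-\langle\LL r+\NN,(br)'\rangle-\dot\beta\cos\beta\int\theta\xi\,dy .
\]
The three terms are bounded by $ChD^{1/2}$, $Ch\|r\|_\X^2$ and $C(h+D)\|r\|_\X^2$, by \eqref{eq:rem1}, \eqref{eq:rem3} and \eqref{eq:params} respectively.
\end{proof}

\subsection{The virial}
Our functional is $\int mw_1w_2$. To differentiate it we write it as a quadratic form on a space independent of $\beta$. For any $r\in L^2\times L^2$, define $f$ by \eqref{eq:f} and $p,n$ by \eqref{eq:inv}, and put
\begin{align*}
 \II_\beta(r)&=\int m\,\theta\xi\,dy+\KK_\beta(r),\\
 \KK_\beta(r)&=-\frac14\int\big\{\chi^2(np+\theta f)+m\he\,(\mu f^2+2\tau fg+\mu g^2)\big\}\,dy .
\end{align*}
We can write $\KK_\beta(r)=\frac12\int(\theta,f)M(\theta,f)^T\,dy$, where $M(y,\beta)$ is a smooth, symmetric, localized matrix with bounded derivatives in $\beta$. Thus $\II_\beta$ is a bounded quadratic form on $L^2\times L^2$, of class $C^1$ in $\beta$. Multiplying \eqref{eq:momentum} by $m$ and integrating gives
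\begin{equation}\label{eq:twofaces}
 \II_\beta(\Sm\psi)=\int m\,(\Sm_0\psi)_1(\Sm_0\psi)_2\,dy\qquad\text{for all }\psi\in H^1\times H^1 .
\end{equation}

\begin{proposition}[Virial estimate]\label{prop:vir}
For small $\delta$, the function $\II=\II_{\beta(t)}(r(t))$ satisfies
\[
 |\II|\le C\|r\|_\X^2,\qquad \dot\II\ge cD-C\big(h^2+h\|r\|_\X^2\big).
\]
\end{proposition}

\begin{proof}
Only the second inequality needs proof. The gradient of $\II_\beta$ at $r$ is $m\sigma r+k$, where
\[
 k=\big(v_1+\mu\zeta^{-1}\G v_2,\ \G v_2\big)^T,\qquad (v_1,v_2)^T=M(\theta,f)^T .
\]
By \eqref{eq:upper}, $v/\chi$ and $v'/\chi$ have $L^2$ norm at most $CD^{1/2}$. By \eqref{eq:G} and $(\G v_2)'=2v_2-2\tau\G v_2$, the same holds for $k/\chi$, $k'/\chi$ and $k_2''/\chi$. Hence
\begin{equation}\label{eq:k}
 \|k/\chi\|_2+\|Jk\|_{\X,1/\chi}\le CD^{1/2}.
\end{equation}
We have $\dot\II=\langle m\sigma r+k,r_t\rangle+\dot\beta\,(\partial_\beta\KK_\beta)(r)$. With $\gamma=\alpha-b$, we group the terms of \eqref{eq:r} as
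\[
 r_t=(J\LL r+\alpha Q')+J\NN+(\gamma r)'-\big((bQ)'+\dot\beta\,\partial_\beta Q\big).
\]

\emph{The linear terms.}
By \eqref{eq:mode} and \eqref{eq:intertwine}, the pair $\tilde\psi+\alpha\psi_*$ is sent by $\Sm$ to $J\LL r+\alpha Q'$, and by $\Sm_0$ to $J\LL_0w$. Differentiating \eqref{eq:twofaces} in this direction and integrating by parts, we obtain
\begin{align*}
 \langle m\sigma r+k,\,J\LL r+\alpha Q'\rangle&=\langle m\sigma w,J\LL_0w\rangle=2\langle\LL_0w,(mw)'\rangle\\
 &=\int\chi^2\big\{\tfrac34w_1'^2+d^2w_1^2+(w_2-\mu w_1)^2\big\}\,dy-\frac14\int(\chi^2)''w_1^2\,dy .
\end{align*}
Now $(\chi^2)''\le4R^{-2}\chi^2$, and $d^2-R^{-2}\ge c$ on $I$. The expression is therefore at least $c\|w\|_{\X,\chi}^2$, and by \eqref{eq:lower} it is at least $cD$.

\emph{The nonlinear term.}
By \eqref{eq:rem2}, \eqref{eq:rem3} and \eqref{eq:k},
\[
 |\langle m\sigma r+k,J\NN\rangle|=|2\langle\NN,(mr)'\rangle-\langle\NN,Jk\rangle|\le C\delta D .
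\]

\emph{Transport of the radiation.}
Integration by parts gives
\[
 \langle m\sigma r+k,(\gamma r)'\rangle=\int(m\gamma'-\chi^2\gamma)\,\theta\xi\,dy-\langle k',\gamma r\rangle .
\]
Since $|\gamma'|+|\chi b|\le Ch$, this is at most $C(|\alpha|D+h\|r\|_\X^2)$ in absolute value. By \eqref{eq:params}, it is $O(\delta D+h\|r\|_\X^2)$.

\emph{The profile and the angle.}
The source $(bQ)'+\dot\beta\,\partial_\beta Q$ is bounded pointwise by $C(h+D)\chi^2$, so it contributes $O((h+D)D^{1/2})$. The term $\dot\beta\,(\partial_\beta\KK_\beta)(r)$ is $O((h+D)\|r\|_\X^2)$.

Altogether $\dot\II\ge(c-C\delta)D-ChD^{1/2}-Ch\|r\|_\X^2$. Decreasing $\delta$ and applying Young's inequality finishes the proof.
\end{proof}

\section{Orbital control and comparison of trajectories}\label{sec:closure}

\begin{proposition}[A priori bound]\label{prop:apriori}
For small $\delta$, every energy solution that stays in $\UU$ on $[0,T]$ satisfies \eqref{intro:spacetime}.
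\end{proposition}

\begin{proof}
Fix $\lambda>0$ so that $\lambda|\II|\le Y/2$, and put $\Lambda=Y-\lambda\II$. Then $\Lambda$ is comparable to $\|r\|_\X^2$. For a smooth solution, combine Propositions~\ref{prop:action} and~\ref{prop:vir}. Decreasing $\delta$ absorbs the term $\delta^2D$, and Young's inequality handles $hD^{1/2}$. We obtain
\begin{equation}\label{eq:lyap}
 \Lambda(t_2)+c\int_{t_1}^{t_2}D\,dt\le\Lambda(t_1)+C\int_{t_1}^{t_2}(h\Lambda+h^2)\,dt .
\end{equation}
Both $\Lambda$ and $D$ are continuous functions on the open set $\UU$. By the approximation in Proposition~\ref{prop:flow}, \eqref{eq:lyap} holds for an energy solution on all sufficiently short subintervals of $[0,T]$. By addition it holds on all subintervals. Gronwall's inequality, applied to $\Lambda(t)+c\int_0^tD$, gives \eqref{intro:spacetime}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta$ as above. For small $h$ we have $U_0\in\UU$. Let $T_*$ be the supremum of the times $T\le T_h$ such that the solution exists and stays in $\UU$ on $[0,T]$. Then $T_*>0$, and \eqref{intro:spacetime} holds for $T<T_*$.

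Let $F$ be the vector field in \eqref{ode}. It is bounded and Lipschitz on $\R\times I$. By \eqref{eq:params} and $h|\alpha|\le C(h^2+D)$,
\[
 \Big|\frac d{dt}(ha,\beta)-hF(ha,\beta)\Big|\le C(h^2+D).
\]
The pairs $(ha(t),\beta(t))$ and $(A(ht),B(ht))$ agree at $t=0$ and remain in $\R\times I$ for $t<T_*$. By Gronwall's inequality, their distance at time $T$ is at most $Ce^{ChT}(h^2T+\int_0^TD)$. With \eqref{intro:spacetime}, this proves \eqref{intro:trajectory} for $T<T_*$.

Since $\|r(0)\|_\X^2+h^2t\le h(C_0^2+ht)$, there is $C_1$, depending only on $W,I,R,C_0$, such that
\begin{equation}\label{eq:final}
 \|r(t)\|_\X^2+|ha(t)-A(ht)|+|\beta(t)-B(ht)|\le C_1he^{C_1ht},\qquad t<T_* .
\end{equation}
Take $\kappa=2\epsilon/C_1$. The right side is then at most $C_1h^{1-2\epsilon}$. For small $h$, it follows that $\|r\|_\X\le\delta/2$ and that $\beta$ stays in a fixed compact subset of $\operatorname{int}I$, because $B(ht)\in K$.

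The existence time in Proposition~\ref{prop:flow} is uniform on $\UU$, so the solution extends beyond $T_*$. By \eqref{eq:params}, $a$ and $\beta$ have limits at $T_*$. These give a fitted decomposition of $U(T_*)$, which therefore lies in $\UU$. As $\UU$ is open, $T_*=T_h$, and the estimates hold at this endpoint by continuity.

For exact soliton data, uniqueness of the decomposition gives $r(0)=0$, and \eqref{intro:trajectory} becomes the bound $Ch^2Te^{ChT}$. The other consequences listed in the theorem follow from \eqref{eq:final}.
\end{proof}

\begin{thebibliography}{BHW12}

\bibitem[BHW12]{BHW12}
G.~N. Benes, A.~Hoffman and C.~E. Wayne, \emph{Asymptotic stability of the Toda $m$-soliton}, J. Math. Anal. Appl. \textbf{386} (2012); arXiv:1010.5775.

\bibitem[BGS14]{BGS14}
F.~B\'ethuel, P.~Gravejat and D.~Smets, \emph{Stability in the energy space for chains of solitons of the one-dimensional Gross--Pitaevskii equation}, Ann. Inst. Fourier \textbf{64} (2014), 19--70.

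\bibitem[BGS15]{BGS15}
F.~B\'ethuel, P.~Gravejat and D.~Smets, \emph{Asymptotic stability in the energy space for dark solitons of the Gross--Pitaevskii equation}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015), 1327--1381.

\bibitem[Hol11]{Hol11}
J.~Holmer, \emph{Dynamics of KdV solitons in the presence of a slowly varying potential}, Int. Math. Res. Not. (2011), no.~23, 5367--5397.

\bibitem[HM26a]{HM1}
J.~Holmer and N.~Malik, \emph{Effective dynamics of gray solitons in a slowly varying momentum field}, arXiv:2611.40193 (2026).

\bibitem[HM26b]{HM2}
J.~Holmer and N.~Malik, \emph{Direct virial estimates and asymptotic stability of gray solitons}, arXiv:2611.40174 (2026).

\bibitem[KM25]{KM25}
M.~Kowalczyk and Y.~Martel, \emph{A new proof of a Liouville theorem for the one dimensional Gross--Pitaevskii equation}, C. R. Math. \textbf{363} (2025), 1339--1350.

\bibitem[KMM22]{KMM22}
M.~Kowalczyk, Y.~Martel and C.~Mu\~noz, \emph{Soliton dynamics for the 1D NLKG equation with symmetry and in the absence of internal modes}, J. Eur. Math. Soc. \textbf{24} (2022), 2133--2167.

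\bibitem[MM05]{MM05}
Y.~Martel and F.~Merle, \emph{Asymptotic stability of solitons of the subcritical gKdV equations revisited}, Nonlinearity \textbf{18} (2005), 55--80.

\bibitem[MP08]{MP08}
T.~Mizumachi and R.~L. Pego, \emph{Asymptotic stability of Toda lattice solitons}, Nonlinearity \textbf{21} (2008), 2099--2111.

\end{thebibliography}
\end{document}
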